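\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hol}{\mathcal{H}(\mathbb{D})}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\om}{\omega}
\newcommand{\whw}{\widehat{\omega}}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}

\begin{document}

\title[Volterra-type operators into $H^\infty$]{Volterra-type operators from Dirichlet spaces into $H^\infty$: arbitrary symbols and arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every radial weight $\om$ and every $0<p<\infty$ we describe all analytic symbols $g$ for which $T_g(f)(z)=\int_0^zfg'$ is bounded, or compact, from the Dirichlet space $D^p_\om$ to $H^\infty$, and we decide when only constants qualify. This removes both the doubling hypothesis on $\om$ and the positivity of the coefficients of $g$ from theorems of Pel\'aez, R\"atty\"a and Wu. For $p\le1$ the symbols form a Lipschitz class. For $p>1$ the criterion comes from a projection onto the Bergman space which we prove bounded for every radial weight, and two natural simpler criteria are shown to fail. We also determine when boundedness forces compactness. It does not on $H^2$, which answers a question of Contreras, Pel\'aez, Pommerenke and R\"atty\"a.
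\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\Hol$ for the analytic functions on the unit disc $\D$, and $\T=\partial\D$. The Volterra-type operator with symbol $g(z)=\sum\widehat g(n)z^n\in\Hol$ is
$$
T_g(f)(z)=\int_0^zf(\z)g'(\z)\,d\z,\quad z\in\D.
$$
Much less is known about it when the target is $H^\infty$ than when the target is a Hardy or Bergman space with finite exponent; see \cite{AJS,CPPR,PRW0,SSV}. For a space $X\subset\Hol$, the symbols for which $T_g:X\to H^\infty$ is bounded form the class $T(X,H^\infty)$, and those for which it is compact form $T_c(X,H^\infty)$.

By a radial weight we mean a non-negative $\om\in L^1([0,1))$, extended by $\om(z)=\om(|z|)$, such that $\whw(r)=\int_r^1\om>0$ for all $r<1$. Its moments are $\om_x=\int_0^1r^x\om(r)\,dr$. With $dA$ the normalized area measure, put $L^p_\om=L^p(\om\,dA)$ and $A^p_\om=L^p_\om\cap\Hol$. The Dirichlet space $D^p_\om$ is defined by
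$$
\|f\|_{D^p_\om}^p=|f(0)|^p+\|f'\|_{A^p_\om}^p<\infty.
$$
For the standard weights $(\alpha+1)(1-|z|^2)^\alpha$ we write $A^p_\alpha$ and $D^p_\alpha$. The class $\DD$ consists of the weights with $\whw(r)\le C\whw(\frac{1+r}2)$. They satisfy $\om_x\asymp\whw(1-\frac1x)$ for $x\ge1$, see \cite[Lemma~A]{PRW}.

Assuming $\om\in\DD$, Pel\'aez, R\"atty\"a and Wu \cite{PRW} determined when $T(D^p_\om,H^\infty)$ and $T_c(D^p_\om,H^\infty)$ reduce to the constants. They also described those members of the two classes whose Maclaurin coefficients are non-negative. Here we drop both restrictions. We start with the size of the classes.

\begin{theorem}\label{T1}
Let $0<p\le1$ and let $\om$ be a radial weight. The following are equivalent:
\begin{itemize}
\item[(i)] $T(D^p_\om,H^\infty)$ contains a non-constant function;
\item[(ii)] $\inf_{k\ge1}k^{2p-1}\om_k>0$;
\item[(iii)] the inclusion $D^p_\om\to D^1_0$ is bounded.
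\end{itemize}
Likewise, $T_c(D^p_\om,H^\infty)$ contains a non-constant function if and only if $k^{2p-1}\om_k\to\infty$, if and only if the inclusion is compact.
\end{theorem}

\begin{theorem}\label{T2}
Let $1<p<\infty$ and let $\om$ be a radial weight. Abbreviate $T=T(D^p_\om,H^\infty)$ and $T_c=T_c(D^p_\om,H^\infty)$.
\begin{itemize}
\item[(i)] If $\sum_{k\ge1}k^{-2-p'}\om_k^{1-p'}=\infty$, then $T_c=T=\C$.
\item[(ii)] If $\sum_{k\ge1}k^{-2}\om_k^{1-p'}<\infty$, then $T_c=T=H^\infty$.
\item[(iii)] In all other cases $\C\subsetneq T_c\subsetneq T\subsetneq H^\infty$.
\end{itemize}
\end{theorem}

For $\om\in\DD$ the triviality criteria are those of \cite[Theorems~1 and~2]{PRW}, where they are expressed through $\whw$. That formulation is false for general weights (Proposition~\ref{example}), so the passage to moments is needed. In \cite[Section~5]{CPPR} it is asked whether a bounded $T_g:X\to H^\infty$ must be compact, with $H^2$ and weighted Bergman spaces as test cases. Part (iii) applies to $H^2=D^2_1$ and to $A^p_\beta=D^p_{\beta+p}$, $-1<\beta<p-2$, and gives a negative answer.

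We turn to individual symbols. Let
$$
\Omega_g(t)=\sup\{|g(z)-g(w)|:z,w\in\D,\ |z-w|\le t\}.
$$

\begin{theorem}\label{T3}
Let $0<p\le1$, let $\om$ be a radial weight and $g\in\Hol$. Then
$$
\|T_g\|_{D^p_\om\to H^\infty}\asymp\sup_{k\ge1}\frac{\Omega_g(1/k)}{k^{1-\frac1p}\,\om_k^{\frac1p}},
$$
and $T_g$ is compact if and only if the quotient tends to $0$ as $k\to\infty$.
\end{theorem}

For instance, if $p\le1$ and $s=\frac{\alpha+2}p-1\le1$, then $T(D^p_\alpha,H^\infty)$ is the analytic Lipschitz class of order $s$. Theorem~\ref{T3} replaces the two different iterated series of \cite[Theorem~3(i),(ii)]{PRW} by a single condition, valid for all symbols and weights.

For $1<p<\infty$ and $z\in\D$ define
$$
G_{g,z}(w)=\sum_{k=0}^\infty\frac{w^k}{2(k+1)\om_{kp+1}}\sum_{n=1}^\infty\frac{n\widehat g(n)z^{n+k+1}}{n+k+1}.
$$
As usual, $M_p(r,f)$ is the $L^p$-mean of $f$ on the circle $|z|=r$.

\begin{theorem}\label{T4}
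Let $1<p<\infty$, let $\om$ be a radial weight and $g\in H^\infty$.
\begin{itemize}
\item[(i)] With constants depending only on $p$,
$$
\|T_g\|_{D^p_\om\to H^\infty}\asymp\|g-g(0)\|_\infty+\sup_{z\in\D}\left(\int_0^1M_{p'}^{p'}(r^{p-1},G_{g,z})\,\om(r)r\,dr\right)^{\frac1{p'}}.
$$
The operator is compact if and only if
$$
\lim_{R\to1^-}\sup_{z\in\D}\int_R^1M_{p'}^{p'}(r^{p-1},G_{g,z})\,\om(r)r\,dr=0.
$$
\item[(ii)] If $\sum_{k\ge1}k^{-2}\om_k^{1-p'}\Omega_g(1/k)^{p'}<\infty$, then $T_g$ is compact. If $\widehat g(n)\ge0$ for all $n$, then
$$
\|T_g\|^{p'}_{D^p_\om\to H^\infty}\asymp\sum_{k=1}^\infty\frac{\Omega_g(1/k)^{p'}}{k^2\om_k^{p'-1}}
\asymp\sum_{k=0}^\infty\frac{(k+1)^{-2}}{\om_k^{p'-1}}\left(\sum_{n=1}^\infty\frac{n\widehat g(n)}{n+k}\right)^{p'}.
$$
\end{itemize}
\end{theorem}

Part (ii) extends \cite[Theorem~3(iii)]{PRW} to all radial weights. Part (i) follows the duality scheme of \cite[Theorem~1.1]{CPPR}. For $\om\in\DD$ a criterion of this kind is already used in \cite{PRW}, with the pairing of $A^2_\om$. That pairing relies on the $L^p_\om$-boundedness of the Bergman projection, which for $p\ne2$ holds only when $\om\in\DD$, by a theorem of Li and Wang \cite{LW}. We use instead the monomial basis projection of Chakrabarti and Edholm \cite{CE}, who proved its boundedness on monomial polyhedra. Theorem~\ref{projection} shows that on the disc it is bounded for every radial weight, with a bound depending only on $p$.

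The criterion in Theorem~\ref{T4}(i) is less transparent than that in Theorem~\ref{T3}, and one would like something simpler. The modulus of continuity condition in (ii) is never necessary in the case of Theorem~\ref{T2}(iii), since it implies compactness. Two finer candidates are the finiteness of
\begin{align*}
\mathcal R(g)&=\sup_{z\in\D}\left(\int_0^1\frac{|g(z)-g(rz)|^{p'}}{\whw(r)^{p'-1}}\,dr\right)^{\frac1{p'}},\\
\mathcal S(g)&=\sup_{z\in\D}\left(\sum_{k=0}^\infty\frac{(k+1)^{-2}}{\om_k^{p'-1}}\left|\sum_{n=1}^\infty\frac{n\widehat g(n)z^{n+k}}{n+k}\right|^{p'}\right)^{\frac1{p'}}.
\end{align*}
For standard weights and bounded symbols, $\mathcal R(g)<\infty$ is sufficient, $\mathcal S(g)<\infty$ is the right criterion when $p=2$, and both are right when the coefficients are non-negative. Nevertheless both fail in general.

\begin{theorem}\label{T5}
Let $1<p<\infty$ and let $\om$ be the standard weight with $p-2<\alpha<2p-2$.
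\begin{itemize}
\item[(i)] There is $g\in T_c(D^p_\alpha,H^\infty)$ with $\mathcal R(g)=\infty$.
\item[(ii)] If $p<2$, there is $g\in T_c(D^p_\alpha,H^\infty)$ with $\mathcal S(g)=\infty$.
\item[(iii)] If $p>2$, there is $g\notin T(D^p_\alpha,H^\infty)$ with $\mathcal S(g)<\infty$.
\end{itemize}
\end{theorem}

Part (i) parallels the failure, shown in \cite{SSV}, of the radial variation conjecture of \cite{AJS} for $T_g$ on $H^\infty$.

Throughout, $\frac1p+\frac1{p'}=1$ and $f_\rho(z)=f(\rho z)$. Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $p$ and $\om$, and $\|f\|$ and $\|T_g\|$ refer to $D^p_\om$ and to $T_g:D^p_\om\to H^\infty$.

\section{Basic results}

Since $\om_x\ge\rho^x\whw(\rho)$ for all $\rho<1$, we have $\om_x^{1/x}\to1$ as $x\to\infty$. The closed unit ball of $D^p_\om$ is compact in $\Hol$ by Montel's theorem and Fatou's lemma. Hence a bounded $T_g$ is compact if and only if $\|T_gf_n\|_\infty\to0$ for every \emph{null sequence}, by which we mean a bounded sequence in $D^p_\om$ tending to $0$ locally uniformly. Integration by parts gives
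\begin{equation}\label{parts}
T_g(f)(z)=f(0)(g(z)-g(0))+L_z(f'),\qquad L_z(F)=\int_0^zF(\z)(g(z)-g(\z))\,d\z.
\end{equation}
The convexity of $\D$ yields
\begin{equation}\label{sub}
\Omega_g(ct)\le\lceil c\rceil\,\Omega_g(t),\quad c,t>0.
\end{equation}
For $j\ge0$ put
$$
\gamma_j=2^{j(1-\frac1p)}\om_{2^j}^{\frac1p},\qquad b_j=b_j(g)=\frac{\Omega_g(2^{-j})}{\gamma_j}.
$$
By \eqref{sub} and the monotonicity of the moments, the quotient in Theorem~\ref{T3} lies between constant multiples of $b_j$ and $b_{j+1}$ when $2^j\le k\le2^{j+1}$. In particular,
\begin{equation}\label{dyadic}
\sum_{j\ge0}b_j^{p'}\asymp\sum_{k\ge1}k^{-2}\om_k^{1-p'}\Omega_g(1/k)^{p'},\quad 1<p<\infty.
\end{equation}

We need the following inequality of Hardy and Littlewood \cite[Theorem~5.11]{D}.

\begin{letterlemma}\label{HL}
If $0<p<\infty$, then $\int_0^1M_\infty^p(r,h)\,dr\le C_p\|h\|_{H^p}^p$ for all $h\in H^p$.
\end{letterlemma}

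\begin{lemma}\label{upper}
Let $q=p'$ if $p>1$, and $q=\infty$ if $p\le1$. Then
\begin{equation}\label{up}
\int_0^1M_\infty(r,F)\,\Omega_g(1-r)\,dr\lesssim\|b\|_{\ell^q}\|F\|_{A^p_\om},
\end{equation}
and $\|T_g\|\lesssim\|b\|_{\ell^q}$. If $b\in\ell^q$ and $b_j\to0$, then $T_g$ is compact.
\end{lemma}

\begin{proof}
Let $V_0(z)=1+z$. For $j\ge1$ let $V_j$ be the polynomial whose coefficients vanish outside $(2^{j-1},2^{j+1})$, equal $1$ at $2^j$, and are linear in between. It is a combination of two shifted Fej\'er kernels with coefficients $1$ and $\frac12$, so $\|V_j\|_{H^1}\le2$ for all $j\geq0$. The Hadamard products $F_j=V_j*F$ satisfy $F=\sum F_j$ and, since $\deg F_j\le2^{j+1}$,
$$
r^{2^{j+1}}\|F_j\|_\infty\le M_\infty(r,F_j)\le2M_\infty(r,F).
$$
Take $r=\rho x$ with $1-2^{-j-1}\le x\le1-2^{-j-2}$, integrate the $p$-th power in $x$, and sum over $j$. Lemma~\ref{HL} gives
$$
\sum_j2^{-j}\rho^{p2^{j+1}}\|F_j\|_\infty^p\lesssim\int_0^1M_\infty^p(\rho x,F)\,dx\lesssim M_p^p(\rho,F).
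$$
Fix an integer $m$ with $2^m\ge2p+1$ and set $a_j=2^{-j}\gamma_{j+m}\|F_j\|_\infty$. Integration against $\rho\,\om(\rho)\,d\rho$ shows that $\|a\|_{\ell^p}\lesssim\|F\|_{A^p_\om}$.

For $j\ge1$ the Schwarz lemma gives $M_\infty(r,F_j)\le r^{2^{j-1}}\|F_j\|_\infty$. Also $\Omega_g(1-r)\le(1+2^j(1-r))\Omega_g(2^{-j})$ by \eqref{sub}. Therefore
$$
\int_0^1M_\infty(r,F)\,\Omega_g(1-r)\,dr\lesssim\sum_j2^{-j}\Omega_g(2^{-j})\|F_j\|_\infty\lesssim\sum_ja_jb_{j+m},
$$
and \eqref{up} follows. The left side dominates $|L_z(F)|$, and $|g(z)-g(0)|\le\gamma_0b_0$. So \eqref{parts} gives the norm estimate. Along a null sequence, $f_n(0)$ and each $a_j$ associated with $f_n'$ tend to $0$. The terms with $j\ge J$ contribute at most $C\|(b_j)_{j\ge J}\|_{\ell^q}$, uniformly in $n$. This proves the last assertion.
\end{proof}

The estimate in the other direction comes from dividing $(T_gf)'$ by a test function.

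\begin{lemma}\label{lower}
For $0<p<\infty$ we have $\sup_jb_j\lesssim\|T_g\|$. If $T_g$ is compact, then $b_j\to0$.
\end{lemma}

\begin{proof}
Fix an integer $m\ge\max\{4,1+\frac1p\}$. For $j\ge0$ and $\xi\in\T$ let $n=m2^j$ and
$$
f(z)=f_{j,\xi}(z)=\frac{z^n}{(1+n(1-\overline\xi z))^m}.
$$
For $|\theta|\le\pi$ we have $|f'(r\xi e^{i\theta})|\lesssim nr^{n-1}(1+n|\theta|)^{-m}$. Since $mp>1$, this gives $M_p^p(r,f')\lesssim n^{p-1}r^{(n-1)p}$. As $(n-1)p\ge2^j$, it follows that $\|f\|\lesssim\gamma_j$.

On the convex set $U_\xi=\{z\in\D:|z-\xi|<2/n\}$ we have $|f|\gtrsim1$ and $|f'|\lesssim n$. If $u=T_gf$, then $g'=u'/f$ there, and for $z,w\in U_\xi$,
$$
|g(w)-g(z)|=\left|\frac{u(w)}{f(w)}-\frac{u(z)}{f(z)}+\int_z^w\frac{uf'}{f^2}\,d\z\right|\lesssim\|u\|_\infty.
$$
Let $|h|\le1/n$. If $z\in\D\cap(\D-h)$ is close to the boundary of this set, then $z$ and $z+h$ lie in a common $U_\xi$. The maximum principle for $g(z+h)-g(z)$ and \eqref{sub} now give
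$$
b_j\le m\,\Omega_g(1/n)/\gamma_j\lesssim\sup_{\xi\in\T}\|T_g(f_{j,\xi}/\gamma_j)\|_\infty.
$$
Finally, $|f_{j,\xi}(z)|\le|z|^{2^j}$ and $\gamma_j^{2^{-j}}\to1$. Hence $f_{j,\xi_j}/\gamma_j$ is a null sequence for any choice of the points $\xi_j$.
\end{proof}

The next lemma is our substitute for doubling. Approximation of a convex function by selected tangents is a known device, used for instance in \cite{AD}. Block decompositions adapted to a general radial measure appear in \cite{HLu}.

\begin{lemma}\label{convex}
Let $\psi$ be convex on $(0,\infty)$, and put $E(t,u)=\frac{\psi(t)+\psi(u)}2-\psi(\frac{t+u}2)$. Every compact interval $J\subset(0,\infty)$ splits into consecutive intervals $J_1,\dots,J_N$ with the following properties, where $l_n$ is any supporting line of $\psi$ at the midpoint of $J_n$:
\begin{itemize}
\item[(i)] $\psi\le l_n+2$ on $J_n$;
\item[(ii)] $E(t,u)\ge|n-m|-1$ for $t\in J_n$ and $u\in J_m$;
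\item[(iii)] $\sum_ne^{l_n}\le Ce^\psi$ on $(0,\infty)$, with $C$ absolute.
\end{itemize}
\end{lemma}

\begin{proof}
For $t<u$ we have $E(t,u)=\frac12\int_t^u\min\{x-t,u-x\}\,d\psi'(x)$. Thus $E$, viewed as a function of the interval $[t,u]$, is continuous, monotone and superadditive. Starting from the left end of $J$, cut off successive intervals with $E=1$ until the remaining one has $E\le1$. Superadditivity shows that the process stops, and gives (ii).

The function $\psi-l_n$ is convex, non-negative, and zero at the midpoint $t_n$ of $J_n$. The mean of its values at the endpoints of $J_n$ is at most $1$, which gives (i). Finally, let $t>0$ and let $J_m$ be an interval nearest to $t$. Then $\psi(t)-l_n(t)\ge2E(t,t_n)\ge2(|n-m|-1)$, and (iii) follows.
\end{proof}

\section{Dualities}

In this section $1<p<\infty$ and $Z(x)=2\om_{x+1}$, so that $\|z^k\|_{A^p_\om}^p=Z(kp)$. The monomial basis projection of \cite{CE} is
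$$
Ph(z)=\sum_{k=0}^\infty\frac{z^k}{Z(kp)}\int_\D h(w)\,\overline w^k|w|^{k(p-2)}\om(w)\,dA(w).
$$
By H\"older's inequality the $k$-th coefficient of $Ph$ has modulus at most $\|h\|_{L^p_\om}Z(kp)^{-1/p}$, so $Ph\in\Hol$. Integration in polar coordinates shows that $PF=F$ for $F\in A^p_\om$.

\begin{theorem}\label{projection}
For every radial weight $\om$, the operator $P$ is a bounded projection from $L^p_\om$ onto $A^p_\om$, and $\|P\|\le C_p$.
\end{theorem}

\begin{proof}
Let $\mu$ be the image of $2r\om(r)\,dr$ under $t=\log\frac1r$. Then $Z(x)=\int_0^\infty e^{-xt}\,d\mu(t)$, and $\log Z$ is convex. Define the convex function
$$
\psi(t)=\max_{x\ge0}\,(-xt-\log Z(x)),\quad t>0.
$$
The maximum exists because $Z(x)^{1/x}\to1$. Hence $\psi$ has at each point a supporting line of the form $l(t)=-xt-\log Z(x)$, and every such line satisfies
\begin{equation}\label{mass}
\int_0^\infty e^l\,d\mu=1.
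\end{equation}

The restriction of $Ph$ to the circle of radius $e^{-t}$ is obtained as follows. One applies to $h(e^{-u}e^{i\theta})$ the Fourier multiplier
$$
m_k=\frac{e^{-kp(t/p+u/p')}}{Z(kp)}\quad(k\ge0),\qquad m_k=0\quad(k<0),
$$
and integrates against $d\mu(u)$. The sequence $(m_k)_{k\ge0}$ is log-concave and tends to $0$, so
$$
\sum_{k\ge0}|m_k-m_{k+1}|\le2\max_km_k\le2e^{\psi(t/p+u/p')}.
$$
Summation by parts and M.~Riesz's theorem on partial sums of Fourier series give
\begin{equation}\label{kernel}
M_p(e^{-t},Ph)\le C_p\int_0^\infty e^{\psi(t/p+u/p')}M_p(e^{-u},h)\,d\mu(u).
\end{equation}
It remains to bound this positive kernel on $L^p(\mu)$.

The function $\vartheta\mapsto\vartheta\psi(t)+(1-\vartheta)\psi(u)-\psi(\vartheta t+(1-\vartheta)u)$ is concave on $[0,1]$ and vanishes at both ends. Therefore
$$
\psi\Big(\frac tp+\frac u{p'}\Big)\le\frac{\psi(t)}p+\frac{\psi(u)}{p'}-cE(t,u),\qquad c=2\min\Big\{\frac1p,\frac1{p'}\Big\}.
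$$
Let $\phi,\chi\ge0$ be supported in a compact interval $J$, and split $J$ by Lemma~\ref{convex}. Part (i) of that lemma and \eqref{mass} give $\int_{J_n}e^\psi\,d\mu\le e^2$. By part (ii) and the inequalities of H\"older and Young,
\begin{align*}
\iint\chi(t)\phi(u)e^{\psi(t/p+u/p')}\,d\mu(u)\,d\mu(t)
&\le\sum_{n,m}e^{-c(|n-m|-1)}\int_{J_n}\chi e^{\psi/p}\,d\mu\int_{J_m}\phi e^{\psi/p'}\,d\mu\\
&\le e^2\sum_{n,m}e^{-c(|n-m|-1)}\|\chi1_{J_n}\|_{L^{p'}(\mu)}\|\phi1_{J_m}\|_{L^p(\mu)}\\
&\le C_p\|\chi\|_{L^{p'}(\mu)}\|\phi\|_{L^p(\mu)}.
\end{align*}
Monotone convergence removes the restriction on the supports, and \eqref{kernel} completes the proof.
\end{proof}

As in \cite{CE}, boundedness of the projection yields a representation of the dual.

\begin{corollary}\label{dual}
For $L\in(A^p_\om)^\star$ put
$$
G_L(w)=\sum_{k\ge0}\frac{L(z^k)}{Z(kp)}w^k,\qquad\Psi_L(w)=G_L(\overline w|w|^{p-2}).
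$$
Then $L(F)=\int_\D F\Psi_L\,\om\,dA$ for $F\in A^p_\om$, and $\|L\|\le\|\Psi_L\|_{L^{p'}_\om}\le C_p\|L\|$.
\end{corollary}

\begin{proof}
We have $G_L\in\Hol$, since $|L(z^k)|\le\|L\|Z(kp)^{1/p}$. The functional $L\circ P$ extends $L$ to $L^p_\om$, and so it is represented by some $\Psi\in L^{p'}_\om$ with $\|L\|\le\|\Psi\|_{L^{p'}_\om}\le C_p\|L\|$. Test it on $h(re^{i\theta})=\phi(r)e^{ik\theta}$, with $\phi$ bounded and $k\in\mathbb Z$. This shows that $\Psi$ and $\Psi_L$ have the same Fourier coefficients on $\om$-almost every circle.
\end{proof}

\section{Case $0<p\le1$}

\begin{proof}[Proof of Theorem~\ref{T3}]
Lemmas~\ref{upper} and~\ref{lower} show that $\|T_g\|\asymp\sup_jb_j$, and that $T_g$ is compact exactly when $b_j\to0$. The observation preceding \eqref{dyadic} converts this into the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{sub}, $\Omega_g(1/k)\ge\Omega_g(1)/k$, with equality for $g(z)=z$. So Theorem~\ref{T3} gives the equivalence of (i) and (ii), in both the bounded and the compact version. It also shows that $T_g:D^1_0\to H^\infty$ is bounded for $g(z)=z$. Hence (iii) implies (i) in both versions.

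Assume (ii). Since $\om_k\to0$, we have $p>\frac12$. The weight $\nu(r)=(1-r)^{2p-2}$ satisfies $\nu_x\asymp x^{1-2p}$ for $x\ge1$. Thus
$$
\eta(R)=\sup_{x\ge1}\frac1{\om_x}\int_R^1r^x\nu(r)\,dr
$$
is bounded, and $\eta(R)\to0$ as $R\to1^-$ if $k^{2p-1}\om_k\to\infty$.

Let $F\in A^p_\om$, $F\not\equiv0$. The function $\psi(t)=\log M_p^p(e^{-t},F)$ is non-increasing, and it is convex by Hardy's theorem \cite[Theorem~1.5]{D}. Given a compact interval $K\subset(0,1)$, Lemma~\ref{convex} therefore provides a finite sum $Q(r)=\sum c_nr^{x_n}$ with $c_n,x_n\ge0$ such that
$$
M_p^p(r,F)\le e^2Q(r)\ \text{ on }K,\qquad Q(r)\le CM_p^p(r,F)\ \text{ on }(0,1).
$$
Integrating $Q$ term by term and letting $K$ exhaust $(R,1)$, we get
$$
\int_R^1M_p^p(r,F)\nu(r)r\,dr\lesssim\eta(R)\|F\|_{A^p_\om}^p.
$$
So the inclusion $A^p_\om\to A^p_\nu$ is bounded, and it is compact if $k^{2p-1}\om_k\to\infty$. Finally, the standard estimate $|F(z)|\lesssim\|F\|_{A^p_\nu}(1-|z|)^{-2}$, applied to the second factor of $|F|=|F|^p|F|^{1-p}$, gives $\|F\|_{A^1_0}\lesssim\|F\|_{A^p_\nu}$. This proves (iii) in both versions.
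\end{proof}

\section{Case $1<p<\infty$}

\begin{proof}[Proof of Theorem~\ref{T4}]
(i) By \eqref{parts}, $\|T_g\|\asymp\|g-g(0)\|_\infty+\sup_z\|L_z\|_{(A^p_\om)^\star}$. Moreover
\begin{equation}\label{coef}
L_z(\z^k)=\frac1{k+1}\int_0^z\z^{k+1}g'(\z)\,d\z=\frac1{k+1}\sum_{n\ge1}\frac{n\widehat g(n)z^{n+k+1}}{n+k+1}.
\end{equation}
Thus $G_{L_z}=G_{g,z}$, and Corollary~\ref{dual} gives the norm estimate.

If $T_g$ is compact, then Schauder's theorem makes $\{L_z:z\in\D\}$ relatively compact in $(A^p_\om)^\star$. Then $\{\Psi_{L_z}\}$ is relatively compact in $L^{p'}_\om$, so its tails are uniformly small, as claimed. Conversely, suppose that the tails are uniformly small. Since integral means increase with the radius, $\{\Psi_{L_z}\}$ is bounded in $L^{p'}_\om$. For a null sequence $\{f_n\}$, split $L_z(f_n')=\int_\D f_n'\Psi_{L_z}\om\,dA$ at $|w|=R$ and apply H\"older's inequality. This gives $\sup_z|L_z(f_n')|\to0$, so $T_g$ is compact.

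(ii) The first claim follows from Lemma~\ref{upper} and \eqref{dyadic}. Let $\widehat g(n)\ge0$ for all $n$, and put $\tau_k=\sum_{n\ge1}n\widehat g(n)/(n+k)$. For $k\ge1$ and $z,w\in\D$ with $|z-w|\le1/k$ we have $|z^n-w^n|\le\min\{2,n/k\}$. Also $1-(1-1/k)^n\gtrsim\min\{1,n/k\}$. Hence $\tau_k\asymp\Omega_g(1/k)$ for $k\ge1$. As $\tau_0\asymp\tau_1$, the two series are comparable. It remains to show that $\|b\|_{\ell^{p'}}\lesssim\|T_g\|$.

Let $F=\sum_jc_j\Delta_j$ be a finite sum with $c_j\ge0$ and $\Delta_j(z)=\sum_{2^j\le k<2^{j+1}}z^k$. For $\pi2^{-m-1}<|\theta|\le\pi2^{-m}$ we have $|\Delta_j(re^{i\theta})|\lesssim r^{2^j}2^{\min\{m,j\}}$. Since
$$
\min\{m,j\}-\frac mp-\frac j{p'}\le-|m-j|\min\Big\{\frac1p,\frac1{p'}\Big\},
$$
Young's inequality yields
$$
M_p^p(r,F)\lesssim\sum_{m\ge0}2^{-m}\Big(\sum_jc_jr^{2^j}2^{\min\{m,j\}}\Big)^p\lesssim\sum_j2^{j(p-1)}c_j^pr^{p2^j}.
$$
Thus $\|F\|_{A^p_\om}^p\lesssim\sum_j(c_j\gamma_j)^p$. Letting $z\to1^-$ in \eqref{coef}, we obtain
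$$
\sum_jc_j\gamma_jb_j\asymp\sum_k\frac{\widehat F(k)\tau_{k+1}}{k+1}=\lim_{z\to1^-}L_z(F)\lesssim\|T_g\|\Big(\sum_j(c_j\gamma_j)^p\Big)^{\frac1p}.
$$
The duality of $\ell^p$ and $\ell^{p'}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) Suppose that $g\in T$ and $\widehat g(N)\ne0$ for some $N\ge1$. All rotations $g(e^{it}z)$ induce operators of the same norm. Averaging them against $e^{-iNt}$ shows that $z^N\in T$. Since $\Omega_{z^N}(1/k)\asymp1/k$, Theorem~\ref{T4}(ii) forces the series to converge.

(ii) This follows from Theorem~\ref{T4}(ii) and the identity $T_g(1)=g-g(0)$.

(iii) Now $T_c$ contains all polynomials by Theorem~\ref{T4}(ii). Taking $g(z)=z$ in \eqref{up}, we find a constant $K$ such that
$$
\int_0^1M_\infty(r,f)\,dr\le|f(0)|+\int_0^1M_\infty(r,f')(1-r)\,dr\le K\|f\|.
$$
The polynomials $u_N(z)=(\frac{1+z}2)^N$ have non-negative coefficients, and $\|u_N\|_\infty=1$. For each $k$ we have $\Omega_{u_N}(1/k)\ge1-u_N(1-1/k)\to1$ as $N\to\infty$. As $\sum k^{-2}\om_k^{1-p'}=\infty$, Theorem~\ref{T4}(ii) gives $\|T_{u_N}\|\to\infty$. The uniform boundedness principle then shows that $T\ne H^\infty$.

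Choose pairwise disjoint open sectors $\Sigma_n$, $n\ge1$, with vertex $0$. Let $\xi_n\in\T$ lie on the bisector of $\Sigma_n$, and let $\rho_n=1-\frac1n$. Put $g_n(z)=u_N(\overline{\xi_n}z)/\|T_{u_N}\|$, so that $\|T_{g_n}\|=1$. If $N=N(n)$ is large enough, then
$$
\|g_n\|_\infty\le2^{-n},\qquad\sup_{\D\setminus\Sigma_n}|g_n'|\le\frac{2^{-n}}{10K},\qquad\|T_{g_n}(f_{\rho_n})\|_\infty\le\frac{\|f\|}{10}\quad(f\in D^p_\om).
$$
For the last property, note that $\|T_{g_n}(f_\rho)\|_\infty\le C(\rho)\|g_n\|_\infty\|f\|$ by \eqref{parts}. Integration along radii gives
\begin{equation}\label{off}
|T_{g_n}(f)(z)|\le2^{-n}\|f\|/10,\quad z\in\D\setminus\Sigma_n.
\end{equation}
Each point lies in at most one sector, so $g=\sum g_n$ belongs to $T$.

Choose $f_n$ with $\|f_n\|=1$ and $\|T_{g_n}f_n\|_\infty>\frac9{10}$. Then $h_n=f_n-(f_n)_{\rho_n}$ is a null sequence, $\|h_n\|\le2$, and $|T_{g_n}(h_n)(z_n)|>\frac8{10}$ for some $z_n\in\D$. By \eqref{off} we have first $z_n\in\Sigma_n$, and then $|T_g(h_n)(z_n)|\ge\frac6{10}$. Hence $g\notin T_c$.
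\end{proof}

Before proving Theorem~\ref{T5} we justify the remarks that precede it. Lemma~\ref{HL} and Fubini's theorem give $\int_0^1M_\infty^p(r,F)\whw(r)\,dr\lesssim\|F\|_{A^p_\om}^p$. So \eqref{parts} and H\"older's inequality yield $\|T_g\|\lesssim\|g\|_\infty+\mathcal R(g)$. For standard weights $\mathcal R(g)\lesssim\|b\|_{\ell^{p'}}$, and the other remarks then follow from Theorem~\ref{T4}.

\begin{proof}[Proof of Theorem~\ref{T5}]
Let $s=\frac{\alpha+2}p-1\in(0,1)$. Then $\gamma_j\asymp2^{-js}$ and $sp'=(\alpha+1)(p'-1)-1$. For $\lambda\ge1$ and small $\e>0$ consider
$$
g(z)=(1-z)^\sigma,\qquad\sigma=s+\e+i\lambda.
$$
Since $\Omega_g(t)\le C_\lambda t^{s+\e}$, the operator $T_g$ is compact by Lemma~\ref{upper}. We claim that, once $\e$ is small enough in terms of $\lambda$,
\begin{equation}\label{three}
\begin{gathered}
\e^{1/p'}\mathcal R(g)\gtrsim1,\qquad\e^{1/p'}\mathcal S(g)\asymp|\Gamma(s+1+i\lambda)|,\\
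\e^{1/p'}\|T_g\|\asymp\lambda^{\frac1{p'}-\frac12}|\Gamma(s+1+i\lambda)|,
\end{gathered}
\end{equation}
with constants independent of $\lambda$ and $\e$. The first estimate follows from Fatou's lemma on letting $z\to1^-$. In what follows, $O_\lambda(\cdot)$ is uniform in $\e$.

We first reduce the other two estimates to the boundary point $1$. Define a space $Y$ by $\|f\|_Y^p=\sum_k(k+1)^{2p-2}\om_k|\widehat f(k)|^p$. Then $\mathcal S(g)=\|T_g\|_{Y\to H^\infty}$. Let $X$ be $D^p_\alpha$ or $Y$, and let $\|f\|_X\le1$. In both cases $\|f_\rho\|_X\le1$ and
$$
|f'(z)|\lesssim(1-|z|)^{-s-1},\qquad|f(z)|\lesssim(1-|z|)^{-s}.
$$
These estimates are standard for $D^p_\alpha$ and follow from H\"older's inequality for $Y$. Put
$$
\Lambda(f)=\int_0^1f(r)g'(r)\,dr=\lim_{\rho\to1^-}T_g(f)(\rho).
$$
Given $z\in\D$, let $\delta=\min\{1,|1-z|\}$ and $\rho=1-\delta$. The segment $\z=(1-t)\rho+tz$, $0\le t\le1$, has length at most $3\delta$. On it $|1-\z|\ge\delta/\sqrt2$ and $1-|\z|\ge(1-t)\delta$. Since $|g'(\z)|\le C_\lambda|1-\z|^{s-1}$, we get $T_g(f)(z)-T_g(f)(\rho)=O_\lambda(1)$. Furthermore,
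$$
|T_g(f)(\rho)-\Lambda(f_\rho)|\le C_\lambda\int_0^\rho\frac{\delta\,dr}{(1-r)^2}+C_\lambda\delta^{-s}\int_\rho^1(1-r)^{s-1}\,dr=O_\lambda(1).
$$
Consequently
\begin{equation}\label{local}
\|T_g\|_{X\to H^\infty}=\|\Lambda\|_{X^\star}+O_\lambda(1).
\end{equation}

For $k\ge1$,
$$
\Lambda(z^k)=-\frac{\Gamma(\sigma+1)\,k!}{\Gamma(k+\sigma+1)}=-\Gamma(\sigma+1)k^{-\sigma}(1+O_\lambda(1/k)).
$$
Thus, apart from a number of initial terms depending on $\lambda$, the series for $\|\Lambda\|_{Y^\star}^{p'}$ has terms comparable to $|\Gamma(\sigma+1)|^{p'}k^{-1-\e p'}$. With \eqref{local}, this proves the second estimate in \eqref{three}.

On $D^p_\alpha$ we write $\Lambda(f)=-f(0)-L(f')$, where $L(F)=\int_0^1F(r)(1-r)^\sigma\,dr$. The classical duality $(A^p_\alpha)^\star\simeq A^{p'}_\alpha$ \cite[Chapter~1]{HKZ} shows that $\|L\|\asymp|\Gamma(\sigma+1)|\,\|H\|_{A^{p'}_\alpha}$, where
$$
H(w)=\sum_{k\ge0}\frac{\Gamma(k+\alpha+2)}{\Gamma(k+\sigma+2)}w^k.
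$$
Let $\beta=\alpha+1-\sigma=\frac{\alpha+2}{p'}-\e-i\lambda$. The coefficients of $H$ and of $\Gamma(\beta)(1-w)^{-\beta}$ are both $k^{\alpha-\sigma}(1+O_\lambda(1/k))$. Since $\|w^k\|_{A^{p'}_\alpha}\asymp k^{-(\alpha+1)/p'}$, the difference of the two functions has norm $O_\lambda(1+\sum k^{1/p'-2})=O_\lambda(1)$. The substitution $1-w=xe^{i\theta}$ gives
\begin{align*}
\|(1-w)^{-\beta}\|_{A^{p'}_\alpha}^{p'}
&=\frac{\alpha+1}\pi\int_{-\pi/2}^{\pi/2}e^{-p'\lambda\theta}\int_0^{2\cos\theta}x^{\e p'-1}(2\cos\theta-x)^\alpha\,dx\,d\theta\\
&\asymp\frac1\e\int_{-\pi/2}^{\pi/2}e^{-p'\lambda\theta}(\cos\theta)^{\alpha+\e p'}\,d\theta
\asymp\frac{e^{p'\pi\lambda/2}}{\e\lambda^{\alpha+1}}.
\end{align*}
By Stirling's formula, $|\Gamma(\beta)|\asymp\lambda^{\frac{\alpha+2}{p'}-\frac12}e^{-\pi\lambda/2}$. With \eqref{local}, this proves the third estimate in \eqref{three}.

Now let $\lambda\to\infty$. Since $|\Gamma(s+1+i\lambda)|$ decays exponentially, \eqref{three} shows that $\mathcal R(g)/\|T_g\|$ is unbounded on our family. So is $\mathcal S(g)/\|T_g\|$ if $p<2$, and so is $\|T_g\|/\mathcal S(g)$ if $p>2$.

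Modulo constants, $T_c(D^p_\alpha,H^\infty)$ with the norm $\|T_g\|$ and $\{g:\mathcal S(g)<\infty\}$ with the norm $\mathcal S(g)$ are Banach spaces. Both are continuously contained in $H^\infty/\C$. Each of $\mathcal R(g)$, $\mathcal S(g)$ and $\|T_g\|$ is a supremum of seminorms that are continuous on $\Hol$. If one of them were finite on the whole of one of these Banach spaces, the uniform boundedness principle would make it dominated by the norm of that space. This proves (i)--(iii).
\end{proof}

We close by showing that the conditions of \cite[Theorems~1 and~2]{PRW} do not characterize triviality outside $\DD$.

\begin{proposition}\label{example}
Let $\frac12<p<\infty$. There is a radial weight $\om$ such that $T_c(D^p_\om,H^\infty)$ contains non-constant functions, although
$$
\sup_{0\le r<1}\frac{(1-r)^{2-\frac1p}}{\whw(r)^{\frac1p}}=\infty\qquad\text{and, if $p>1$,}\qquad\int_0^1\frac{(1-r)^{p'}}{\whw(r)^{p'-1}}\,dr=\infty.
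$$
\end{proposition}

\begin{proof}
Let $a=2p-1$ and $\delta_n=e^{-2^n}$, and set
$$
\om=\sum_{n\ge1}\frac{\delta_{n-1}^a}{n\delta_n}\,1_{[1-2\delta_n,\,1-\delta_n]}.
$$
Then $\whw(1-\delta_n)\lesssim\delta_n^a/n$, so the supremum is infinite. If $p>1$, then $a(p'-1)=p'+1$. Hence the part of the integral over $(1-\delta_n,1)$ is $\gtrsim n^{p'-1}$, and the integral diverges.

On the other hand, $k^a\om_k\ge n^{-1}(k\delta_{n-1})^ae^{-4k\delta_n}$ for every $n$. Put $k_n=a2^{n-4}/\delta_n$. The right side is log-concave in $k$, and it is $\gtrsim2^{an}/n$ at $k=k_{n-1}$ and at $k=k_n$. The same bound therefore holds between these points. Thus
$$
k^a\om_k\gtrsim\frac{(\log k)^a}{\log\log k}
$$
for large $k$. In particular $k^a\om_k\to\infty$, and for $p>1$ the series $\sum k^{-2-p'}\om_k^{1-p'}=\sum k^{-1}(k^a\om_k)^{1-p'}$ converges. Theorems~\ref{T1} and~\ref{T2} complete the proof.
\end{proof}

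\begin{thebibliography}{99}

\bibitem{AD} E. Abakumov and E. Doubtsov, Moduli of holomorphic functions and logarithmically convex radial weights, Bull. Lond. Math. Soc. 47 (2015).

\bibitem{AJS} A. Anderson, M. Jovovic and W. Smith, Some integral operators acting on $H^\infty$, Integral Equations Operator Theory 80 (2014).

\bibitem{CE} D. Chakrabarti and L. D. Edholm, Projections onto $L^p$-Bergman spaces of Reinhardt domains, arXiv:2303.10005.

\bibitem{CPPR} M. D. Contreras, J. A. Pel\'aez, Ch. Pommerenke and J. R\"atty\"a, Integral operators mapping into the space of bounded analytic functions, J. Funct. Anal. 271 (2016); arXiv:1604.01214.

\bibitem{D} P. Duren, Theory of $H^p$ Spaces, Academic Press, 1970.

\bibitem{HLu} A. Harutyunyan and W. Lusky, On $L_1$-subspaces of holomorphic functions, Studia Math. 198 (2010).

\bibitem{HKZ} H. Hedenmalm, B. Korenblum and K. Zhu, Theory of Bergman Spaces, Springer, 2000.

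\bibitem{LW} Y. Li and Z. Wang, Strong and weak-type estimates for radial weighted Bergman projections, arXiv:2607.10742.

\bibitem{PRW0} J. A. Pel\'aez, J. R\"atty\"a and F. Wu, Integral operators induced by symbols with non-negative Maclaurin coefficients mapping into $H^\infty$, arXiv:2103.09209.

\bibitem{PRW} J. A. Pel\'aez, J. R\"atty\"a and F. Wu, Volterra-type operators mapping weighted Dirichlet space into $H^\infty$, arXiv:2211.03351.

\bibitem{SSV} W. Smith, D. M. Stolyarov and A. Volberg, Uniform approximation of Bloch functions and the boundedness of the integration operator on $H^\infty$, Adv. Math. 314 (2017); arXiv:1604.05433.

\end{thebibliography}

\end{document}
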